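\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ara}{\operatorname{ara}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title{The arithmetic rank of non-generic determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

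\begin{document}

\begin{abstract}
Lyubeznik, Singh, and Walther asked whether the ideal of $t$-minors of an $m\times n$ matrix, over a polynomial ring in fewer than $mn$ variables, is generated up to radical by $mn-t^2$ elements. We show that the answer is negative over every formally real field. The same obstruction shows that a form of Macaulay's quartic curve, defined over $\Q$, is not a set-theoretic complete intersection over $\R$. Finally, over an algebraically closed field, we determine the arithmetic rank for every $2\times n$ matrix of linear forms.
\end{abstract}

\maketitle

\section{Introduction}

Given an ideal $I$ in a commutative ring, the \defi{arithmetic rank} $\ara(I)$ is the least number of elements that generate an ideal with the same radical as $I$. The elements are not required to be homogeneous. For a matrix $M$ we write $I_t(M)$ for its ideal of $t\times t$ minors. If $M$ is a generic $m\times n$ matrix, then Bruns and Schw\"anzl \cite{BS} proved that $\ara I_t(M)=mn-t^2+1$, and this number is therefore an upper bound for every matrix of that size.

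In characteristic zero, the lower bound for the generic matrix is explained by the nonvanishing of the local cohomology module of index $mn-t^2+1$. Lyubeznik, Singh, and Walther \cite{LSW} proved that this module vanishes for any matrix over a Noetherian ring of dimension less than $mn$, provided that $t$ differs from $m$ or from $n$. This led them to the following.

\begin{question}[{\cite[Question 8.1]{LSW}}]
Let $A$ be a polynomial ring over a field, with $\dim A<mn$, and let $M$ be an $m\times n$ matrix over $A$. Suppose that $t$ differs from at least one of $m,n$. Is $\ara I_t(M)\leq mn-t^2$?
\end{question}

The results known to us are all affirmative. Over an algebraically closed field, Barile and Macchia \cite{BM} proved the bound when the entries outside some $t\times t$ submatrix are algebraically dependent. Bolognini, Caminata, Macchia, and Mostafazadehfard \cite{BCMM} verified it for large classes of $2\times n$ matrices of linear forms. See also \cite{Val} and the examples in \cite[Section 8]{LSW}.

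Our main result is that the answer is negative, already for $(m,n,t)=(2,3,2)$, where the proposed bound is two. Recall that a field is \defi{formally real} if $-1$ is not a sum of squares in it.

\begin{theorem}\label{main}
There is a $2\times 3$ matrix $M$ of quadratic forms in $\Q[x_1,\dots,x_4]$ with the following properties.
\begin{enumerate}
\item The ideal $I_2(M)$ defines a smooth, geometrically irreducible, arithmetically Cohen--Macaulay curve in $\PP^3$.
\item For every formally real field $K$, the ideal $I_2(M)\cdot K[x_1,\dots,x_4]$ has arithmetic rank three.
\end{enumerate}
\end{theorem}

The matrix is easy to describe.

\begin{example}\label{ExM0}
The first two rows of the rotation matrix of the quaternion $x_1+x_2\mathbf{i}+x_3\mathbf{j}+x_4\mathbf{k}$ are
\begin{equation}\label{M0}
M_0=\begin{pmatrix}
x_1^2+x_2^2-x_3^2-x_4^2 & 2(x_2x_3-x_1x_4) & 2(x_2x_4+x_1x_3)\\
2(x_2x_3+x_1x_4) & x_1^2-x_2^2+x_3^2-x_4^2 & 2(x_3x_4-x_1x_2)
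\end{pmatrix}.
\end{equation}
The minors of $M_0$ have the common factor $x_1^2+\cdots+x_4^2$, so $M_0$ is not itself a counterexample. Theorem \ref{main} holds for any general matrix of quadrics with rational coefficients that is close to $M_0$. The resulting curve has degree $12$ and genus $17$.
\end{example}

In particular, the curve in Theorem \ref{main} is not a set-theoretic complete intersection over $\Q$ or $\R$. It is a classical problem whether every connected curve in $\PP^3$ is an intersection of two surfaces. To our knowledge, no geometrically connected curve was known to fail this over any field. The same obstruction gives much smaller examples.

\begin{theorem}\label{quadric}
Let $Q\subseteq\PP^3$ be the quadric $x_1^2+\cdots+x_4^2=0$, and let $C\subseteq Q$ be a geometrically irreducible curve defined over $\R$, of bidegree $(a,b)$ on $Q_{\C}\cong\PP^1\times\PP^1$. The ideal of $C$ in $\R[x_1,\dots,x_4]$ has arithmetic rank two if and only if $a=b$.
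\end{theorem}

\begin{example}\label{ExMac}
Set $z=x_1+ix_2$, $z'=x_1-ix_2$, $w=x_3+ix_4$, and $w'=x_3-ix_4$. For even $d\geq4$, let $C_d$ be the smooth rational curve parametrized by
\begin{equation}\label{param}
(z:w:w':z')=(s^d:st^{d-1}:-s^{d-1}t:t^d).
\end{equation}
We check in Section \ref{SecQuadric} that $C_d$ is defined over $\Q$ and has bidegree $(1,d-1)$ on $Q$. Thus $C_d$ is not a set-theoretic complete intersection over any formally real field. Over $\Q(i)$ it is projectively equivalent to the monomial curve $(s^d:s^{d-1}t:st^{d-1}:t^d)$, which for $d=4$ is Macaulay's quartic. By contrast, Hartshorne \cite{Har} proved that these monomial curves are set-theoretic complete intersections in every positive characteristic.
\end{example}

The usual lower bounds for arithmetic rank come from local cohomology, or from the cohomology of the complement over the algebraic closure. They do not change when the field is extended. The next result shows that our obstruction is of a different kind.

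\begin{theorem}\label{surface}
There is a smooth, geometrically irreducible surface in $\mathbb{A}^4_{\Q}$, defined by the $2$-minors of a $2\times3$ matrix, whose ideal has arithmetic rank three over $\R$ and two over $\C$.
\end{theorem}

Thus our method says nothing about algebraically closed fields. For those fields the Question remains open, as does the problem of Macaulay's quartic in characteristic zero.

We now turn to linear entries, where over an algebraically closed field we can give a complete formula for two rows. Let $M$ be a $2\times n$ matrix whose entries span the linear forms of $K[x_1,\dots,x_N]$. For $\lambda\in\PP^1$, let $Z_\lambda\subseteq K^N$ be the linear space on which the corresponding combination of the rows vanishes. The zero set of $I_2(M)$ is the union of the $Z_\lambda$. We let $c=\min_\lambda\dim Z_\lambda$, and we say that $\lambda$ is \defi{special} if $\dim Z_\lambda>c$. If $c=0$ and at most one point is special, then the zero set is a linear space, and the arithmetic rank is its codimension.

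\begin{theorem}\label{linear}
Let $K$ be algebraically closed, of any characteristic. If $c\geq1$, or if at least two points are special, then
$$
\ara I_2(M)=N-1-\min(c,2).
$$
\end{theorem}

When no point is special, this is due to Verdi \cite{Ver} and B\u{a}descu--Valla \cite{BV}. The case $c=0$, and one family with both $c\geq 1$ and special points, were treated in \cite{BCMM}. Theorem \ref{linear} completes that computation.

\subsection*{Strategy and Organization}
After some preliminaries in Section \ref{Prelim}, we prove Theorem \ref{main} in two steps.

\noindent\textbf{Step 1.} Let $Z\subseteq\C^4$ be an irreducible surface cut out by two real polynomials. These polynomials detect the third homology of $\C^4\setminus Z$, but they map the real points to $\R^2\setminus\{0\}$. Hence no real $3$-cycle can link $Z$ (Proposition \ref{obstruction}).

\noindent\textbf{Step 2.} For a matrix close to $M_0$, the real unit sphere links the degeneracy locus, because $SO(3)$ is not rationally null-homologous in $SU(3)$ (Section \ref{SecProof}).

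The linking number that appears here is, up to sign and normalization, the shade number of Viro \cite{Vir} and Ekholm \cite{Ekh}. What we add is that it bounds the number of equations. Theorems \ref{quadric} and \ref{surface} are also proved in Section \ref{SecReal}. Section \ref{SecLinear}, which is independent of the rest, proves Theorem \ref{linear}.

\section{Preliminaries}\label{Prelim}

We write $S\subseteq\R^4\subseteq\C^4$ for the real unit sphere, with a fixed orientation.

\subsection{Formally real fields}
The following reduces all of our lower bounds to the field $\R$.

\begin{lemma}\label{transfer}
Let $I\subseteq\Q[x_1,\dots,x_N]$ be an ideal and let $K$ be formally real. Then
$$
\ara\big(I\cdot K[x_1,\dots,x_N]\big)\geq\ara\big(I\cdot\R[x_1,\dots,x_N]\big).
$$
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ generate $I$, and suppose that $f_1,\dots,f_k$ generate the same radical over $K$. After replacing the $f_j$ by powers, there are an integer $e$ and identities
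\begin{equation}\label{system}
f_j=\sum_i a_{ji}\,g_i,\qquad g_i^e=\sum_j b_{ij}\,f_j.
\end{equation}
Fix $e$ and the degrees of all the polynomials involved. Then (\ref{system}) is a finite system of polynomial equations over $\Q$ in the coefficients of $f_j,a_{ji},b_{ij}$. It has a solution in a real closure of $K$. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR}, it has a solution in $\R$.
\end{proof}

\subsection{Linking classes}\label{SecLink}
Let $W\subsetneq\C^N$ be a closed algebraic subset and let $c\geq1$. Since $\C^N$ is contractible, duality with Borel--Moore homology gives
\begin{equation}\label{duality}
H^{BM}_{2N-2c}(W;\Z)\cong H^{2c}(\C^N,\C^N\setminus W;\Z)\cong H^{2c-1}(\C^N\setminus W;\Z).
\end{equation}
An algebraic cycle $Z$ of dimension $N-c$ on $W$ thus has a \defi{linking class} $\ell(Z)\in H^{2c-1}(\C^N\setminus W;\Z)$. We use the following facts from \cite[Section 19.1]{Ful}.
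\begin{enumerate}
\item[(a)] The class $\ell(Z)$ is additive in $Z$, is compatible with enlarging $W$, and vanishes if $Z$ is rationally equivalent to zero on $W$.
\item[(b)] If $W$ is irreducible of codimension $c$, then $H^{2c-1}(\C^N\setminus W;\Z)$ is infinite cyclic, generated by $\ell(W)$.
\end{enumerate}

If $N=4$ and $W\cap S=\emptyset$, we define the \defi{shade} of a two-dimensional cycle $Z$ on $W$ by
$$
\sh(Z)=\langle\ell(Z),[S]\rangle\in\Z.
$$

\subsection{Matrices of rank two}
Let $\V$ be the space of complex $2\times3$ matrices of rank two. For $x\in S$ the rows of $M_0(x)$ are orthonormal, so $M_0$ restricts to a map $S\to\V$.

\begin{lemma}\label{rotation}
The class $(M_0)_*[S]$ is nonzero in $H_3(\V;\Q)$.
\end{lemma}

\begin{proof}
Let $r:SU(3)\to\V$ send a matrix to its first two rows. This is a homeomorphism onto the space of unitary $2$-frames, which is a deformation retract of $\V$ by the Gram--Schmidt process. So $r$ is a homotopy equivalence. Regard $S$ as the group of unit quaternions. Then $M_0=r\circ\rho$, where $\rho:S\to SO(3)\subseteq SU(3)$ is the standard double cover.

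The form $\theta=\tr\big((g^{-1}dg)^3\big)$ on $SU(3)$ is closed and left invariant. Since $\rho$ is a homomorphism, $\rho^*\theta$ is left invariant on $S$. Choose a basis $X,Y,Z$ of $\mathfrak{so}(3)$ with $[Y,Z]=X$. The value of $\theta$ on this basis is a nonzero multiple of $\tr(X[Y,Z])=\tr(X^2)<0$. Therefore $\rho^*\theta$ is a volume form, and $\int_S\rho^*\theta\neq0$.
\end{proof}

\section{The real obstruction}\label{SecReal}

The three results over $\R$ all rest on the following.

\begin{prop}\label{obstruction}
Let $Z\subseteq\C^N$ be an irreducible closed subvariety of codimension $c\geq1$. Suppose that $Z$ is the set of complex zeros of $c$ polynomials with real coefficients. Then the map
$$
H_{2c-1}(\R^N\setminus Z;\Q)\lra H_{2c-1}(\C^N\setminus Z;\Q)
$$
is zero.
\end{prop}

\begin{proof}
The polynomials define a map $F:\C^N\setminus Z\to\C^c\setminus\{0\}$. Let $\eta$ be the standard generator of $H^{2c-1}(\C^c\setminus\{0\};\Q)$.

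We first show that $F^*\eta\neq0$. Choose a smooth point $p$ of $Z$, and a small complex ball $D$ of dimension $c$, transverse to $Z$ at $p$, whose closure meets $Z$ only at $p$. The polynomials restrict to a holomorphic map $D\to\C^c$ whose only zero is $p$. The number $\langle F^*\eta,[\partial D]\rangle$ is the local degree of this map at $p$. The local degree of a holomorphic map at an isolated zero is positive, so $F^*\eta\neq0$. By Section \ref{SecLink}(b), $F^*\eta$ spans $H^{2c-1}(\C^N\setminus Z;\Q)$.

Since the coefficients are real, $F$ maps $\R^N\setminus Z$ into $\R^c\setminus\{0\}$. The latter is homotopy equivalent to a sphere of dimension $c-1<2c-1$. Hence $F^*\eta$ restricts to zero on $\R^N\setminus Z$. So the restriction map on $H^{2c-1}$ is zero, and its transpose is the map in the statement.
\end{proof}

\begin{corollary}\label{criterion}
Let $P$ be a $2\times3$ matrix over $\R[x_1,\dots,x_4]$ whose $2$-minors define an irreducible surface $Z\subseteq\C^4$. Suppose that for some $r>0$ the map $x\mapsto P(rx)$ sends $S$ into $\V$, and is homotopic to $M_0:S\to\V$. Then $\ara I_2(P)=3$.
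\end{corollary}

\begin{proof}
The ideal has three generators and height two. The matrix defines a map $\C^4\setminus Z\to\V$, which by Lemma \ref{rotation} sends the class of the sphere $rS$ to a nonzero class. So $[rS]\neq0$ in $H_3(\C^4\setminus Z;\Q)$. Since $rS\subseteq\R^4$, Proposition \ref{obstruction} shows that $Z$ is not the zero set of two real polynomials.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{SecProof}
Let $\mc{P}$ be the affine space of $2\times3$ matrices of quadratic forms in four variables, and write $A=\C[x_1,\dots,x_4]$.

\begin{lemma}\label{bertini}
There is a nonempty Zariski open set $\mc{P}^\circ\subseteq\mc{P}$ such that, for $M\in\mc{P}^\circ$, the ring $A/I_2(M)$ is a two-dimensional Cohen--Macaulay domain that is smooth away from the origin.
\end{lemma}

\begin{proof}
The evaluation map $\mc{P}\times(\C^4\setminus\{0\})\to\C^{2\times3}$ is smooth, since it is a linear surjection for each fixed point of $\C^4\setminus\{0\}$. The preimage of the zero matrix has codimension six, so it does not dominate $\mc{P}$. The preimage of the locus of rank one is smooth of codimension two. By generic smoothness, for general $M$ the scheme defined by $I_2(M)$ is smooth of codimension two away from the origin, or is empty there.

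A proper ideal of $2$-minors of a $2\times3$ matrix has height at most two, so $I_2(M)$ has height exactly two. By the Hilbert--Burch theorem, $A/I_2(M)$ is Cohen--Macaulay. It is then normal by Serre's criterion. A normal graded ring whose degree zero part is a field is a domain.
\end{proof}

The real points of a proper closed subvariety of $\mc{P}$ are nowhere dense in $\mc{P}(\R)$. We may therefore choose $M\in\mc{P}^\circ$ with rational coefficients such that
$$
\|M(x)-M_0(x)\|<1\quad\text{for all }x\in S,
$$
in the operator norm. Lemma \ref{bertini} gives part (1) of the theorem.

Since $M_0(x)$ has orthonormal rows, every matrix on the segment from $M_0(x)$ to $M(x)$ has rank two. Thus $M$ and $M_0$ are homotopic as maps $S\to\V$. By Corollary \ref{criterion}, $I_2(M)$ has arithmetic rank three over $\R$. Part (2) follows from Lemma \ref{transfer}. \qed

The degree and genus in Example \ref{ExM0} are read off from the resolution
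$$
0\lra A(-6)^2\lra A(-4)^3\lra A\lra A/I_2(M)\lra0.
$$

\begin{remark}
The arithmetic rank of $I_2(M)$ is still three in $\R[[x_1,\dots,x_4]]$. Indeed, by Artin approximation \cite{Art}, a formal solution of (\ref{system}) with $k=2$ yields a convergent one. We obtain two holomorphic functions on a small ball $B$, real on $B\cap\R^4$, with common zero set $Z\cap B$. Since $Z$ is a cone, a radial homeomorphism identifies $(B,\,Z\cap B,\,\R^4\cap B)$ with $(\C^4,Z,\R^4)$. The proofs of Proposition \ref{obstruction} and Corollary \ref{criterion} then apply in $B$.
\end{remark}

\subsection{Curves on the quadric without real points}\label{SecQuadric}
For a subvariety $X\subseteq\PP^3$ we write $\widehat X\subseteq\C^4$ for its affine cone. Since $\widehat Q\cap\R^4=\{0\}$, the shade is defined for all two-dimensional cycles on $\widehat Q$.

\begin{lemma}\label{shadeQ}
If $C\subseteq Q_{\C}$ is a curve of bidegree $(a,b)$, then $\sh(\widehat C)=\pm(a-b)$.
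\end{lemma}

\begin{proof}
Let $L$ and $L'$ be lines from the two rulings, named so that $C$ is linearly equivalent to $aL+bL'$. Pulling back a rational function from $Q$ shows that $\widehat C$ is rationally equivalent to $a\widehat L+b\widehat{L'}$ on $\widehat Q$. The cycle $\widehat L+\widehat{L'}$ is the divisor of a linear form on $\widehat Q$. By Section \ref{SecLink}(a),
$$
\sh(\widehat C)=(a-b)\cdot\sh(\widehat L).
$$
The projection $\C^4\to\C^4/\widehat L$ induces a homotopy equivalence from $\C^4\setminus\widehat L$ to the complement of the origin. Since $\widehat L\cap\R^4=\{0\}$, it restricts to an isomorphism of real vector spaces $\R^4\to\C^4/\widehat L$. Hence $[S]$ generates $H_3(\C^4\setminus\widehat L;\Z)$, and $\sh(\widehat L)=\pm1$ by Section \ref{SecLink}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
If the arithmetic rank is two, then $[S]=0$ in $H_3(\C^4\setminus\widehat C;\Q)$ by Proposition \ref{obstruction}. So $\sh(\widehat C)=0$, and $a=b$ by Lemma \ref{shadeQ}.

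Conversely, suppose that $a=b$. The sections of $\mc{O}_Q(a)$ that vanish on $C$ form a line defined over $\R$. A real generator of this line lifts to a real form of degree $a$. This form and the equation of $Q$ cut out $C$.
\end{proof}

We now verify Example \ref{ExMac}. The equation of $Q$ is $zz'+ww'=0$, and it is satisfied by (\ref{param}). The two projections of $Q$ to $\PP^1$ restrict to
$$
(z:-w')=(s:t)\qquad\text{and}\qquad(z:w)=(s^{d-1}:t^{d-1}).
$$
So $C_d$ is smooth and rational, of bidegree $(1,d-1)$.

Complex conjugation of the coordinates $x_i$ sends $(z,w,w',z')$ to $(\overline{z'},\overline{w'},\overline{w},\overline{z})$. Because $d$ is even, it sends the point with parameter $(s:t)$ to the point with parameter $(-\bar t:\bar s)$. Thus $C_d$ is defined over $\Q(i)$ and is stable under conjugation, so it is defined over $\Q$. Theorem \ref{quadric} and Lemma \ref{transfer} give the remaining assertion.

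\subsection{Proof of Theorem \ref{surface}}
Let $M$ be the matrix of Section \ref{SecProof}, and let $B$ be a general $2\times3$ matrix of rational numbers. Let $Y\subseteq\C^4$ be the scheme defined by $I=I_2(M+B)$. The map $(x,B)\mapsto M(x)+B$ is smooth. As in Lemma \ref{bertini}, it follows that $M+B$ vanishes nowhere and is transverse to the locus of rank one. In particular $Y$ is smooth.

To see that $Y$ is an irreducible surface, consider the graded ring
$$
R=\C[x_0,\dots,x_4]/I_2(M+x_0^2B).
$$
The quotient $R/(x_0)$ is a two-dimensional domain, and $\dim R\geq3$. Hence $R$ is Cohen--Macaulay of dimension three, and $x_0$ is a nonzerodivisor. It follows that $R$ is a domain, and $Y$ is a nonempty open subset of $\operatorname{Proj}R$.

As $r\to\infty$, the map $x\mapsto r^{-2}(M(rx)+B)$ converges uniformly on $S$ to $M$. By Corollary \ref{criterion}, the arithmetic rank over $\R$ is three.

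It remains to find two equations over $\C$. We use the method of Ferrand \cite{Fer}, as applied to surfaces in \cite{BMS}. On $Y$ the matrix has rank one, so it gives an exact sequence of vector bundles
$$
0\lra\mc{K}\lra\mc{O}_Y^3\lra\mc{O}_Y^2\lra\mc{L}\lra0,
$$
in which $\mc{L}$ has rank one and the middle map has image $\mc{L}^{-1}$. Let $h=c_1(\mc{L})$. The sequence $0\to\mc{L}^{-1}\to\mc{O}_Y^2\to\mc{L}\to0$ shows that $h^2=0$ in the Chow ring of $Y$.

By transversality, the normal bundle of $Y$ is $\mc{N}=\mc{K}^\vee\otimes\mc{L}$. Put $\omega=\det\mc{N}$. The Chern classes of $\mc{N}\otimes\omega$ are polynomials in $h$, so $c_2(\mc{N}\otimes\omega)=0$. By Murthy's theorem \cite{Mur}, a vector bundle of rank $n$ with $c_n=0$, on a smooth affine $n$-fold over an algebraically closed field, has a nowhere vanishing section. We obtain a surjection $I/I^2=\mc{N}^\vee\to\omega$.

Let $J$ be the kernel of $I\to\omega$. Locally $I=(u,v)$ and $J=(u,v^2)$, so $J$ is a local complete intersection with radical $I$. The exact sequences
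$$
0\to\omega^{\otimes2}\to J/IJ\to J/I^2\to0,\qquad 0\to J/I^2\to I/I^2\to\omega\to0
$$
show that $\det(J/IJ)\cong\det(I/I^2)\otimes\omega\cong\mc{O}_Y$. Since $I/J$ is nilpotent, $\det(J/J^2)$ is trivial as well. Thus $\operatorname{Ext}^1_A(J,A)\cong A/J$. By Serre's construction, a generator defines an extension $0\to A\to P\to J\to0$ with $P$ projective of rank two. The module $P$ is free by the Quillen--Suslin theorem, so $J$ has two generators. \qed

\section{Matrices of linear forms}\label{SecLinear}

In this section $K$ is algebraically closed, and $M$ is as in Theorem \ref{linear}. We write $Z\subseteq K^N$ for the zero set of $I_2(M)$, and we set $\delta=1+\min(c,2)$. We must show that the least number of equations for $Z$ is $N-\delta$.

\subsection{The normal form}
We identify $Z_\lambda$ with the locus where the second row is $\lambda$ times the first. After a row operation we may assume that $\infty$ is not special. By the Kronecker--Weierstrass normal form \cite[Chapter XII]{Gan} (see also \cite{BCMM}), we may further assume that $M$ is a concatenation of blocks in disjoint sets of variables, of the three types
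$$
\begin{pmatrix}z_0&\cdots&z_{l-1}\\ z_1&\cdots&z_l\end{pmatrix},\quad
\begin{pmatrix}y_1&\cdots&y_{r-1}&y_r\\ \lambda y_1+y_2&\cdots&\lambda y_{r-1}+y_r&\lambda y_r\end{pmatrix},\quad
\begin{pmatrix}u_1&\cdots&u_r&0\\ 0&u_1&\cdots&u_r\end{pmatrix}.
$$
There are $c$ blocks of the first type, say with $l_1,\dots,l_c\geq1$ columns. The distinct eigenvalues $\lambda_1,\dots,\lambda_d$ in the blocks of the second type are the special points. On $Z$, all variables in the blocks of the second and third types vanish, except for the first variable of each block of the second type.

Let $V_0$ be the coordinate space of the blocks of the first type. Let $E_i$ be the coordinate space of the first variables of the blocks with eigenvalue $\lambda_i$. Then $Z$ lies in $V=V_0\oplus E_1\oplus\cdots\oplus E_d$, and
\begin{equation}\label{decomp}
Z=\Sigma\cup\bigcup_{i=1}^d(F_i\oplus E_i),
\end{equation}
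where $\Sigma=Z\cap V_0$ and $F_i=Z_{\lambda_i}\cap V_0$. Each $F_i$ has dimension $c$. If $c=0$ then $\Sigma=\{0\}$. Otherwise $\Sigma$ is the cone over a smooth rational normal scroll, and $\dim\Sigma=c+1$.

\subsection{The upper bound}
It suffices to define $Z$ inside $V$ by $\dim V-\delta$ equations, since $V$ is cut out by $N-\dim V$ coordinates. We use the following determinant argument of Barile and Terai \cite{BT}.

\begin{lemma}\label{cone}
Suppose that $Z'\subseteq V'$ is defined by $r$ equations and contains a linear subspace $L$ of codimension at most $r$. Then $(Z'\times\{0\})\cup(L\times K)\subseteq V'\times K$ is defined by $r+1$ equations.
\end{lemma}

\begin{proof}
Let $b=(b_1,\dots,b_r)$ define $Z'$, and let $a=(a_1,\dots,a_r)$ generate the ideal of $L$. Write $b_i=\sum_jc_{ij}a_j$, and let $C$ be the matrix $(b_ic_{ij})$. Then $Ca=(b_1^2,\dots,b_r^2)$, and $C$ vanishes on $Z'$. With $y$ the coordinate on $K$, consider the equations
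$$
(C+y\cdot\mathrm{Id})\,a=0,\qquad\det(C+y\cdot\mathrm{Id})=y^r.
$$
They hold on the given set. Conversely, take a solution. If $y=0$, then $b=0$. If $y\neq0$, then $C+y\cdot\mathrm{Id}$ is invertible, so $a=0$.
\end{proof}

\begin{lemma}\label{lines}
Suppose that $c\in\{1,2\}$ and that every $E_i$ has dimension one. Then $Z$ is defined in $V$ by $\dim V-c-1$ equations.
\end{lemma}

\begin{proof}
The $j$-th block of the first type defines the cone $\Gamma_j$ over a rational normal curve. This cone is the image of
$$
(s_j,t_j)\longmapsto(s_j^{l_j},s_j^{l_j-1}t_j,\dots,t_j^{l_j}),
$$
and it is defined by $l_j-1$ equations \cite{Ver}. We impose these equations, and work on $\prod_j\Gamma_j\times K^d$. A form in $s_j,t_j$ whose degree is divisible by $l_j$ is a regular function on $\Gamma_j$. If $c=1$ we put $q=0$, and if $c=2$ we put $q=(s_1t_2-s_2t_1)^{l_1l_2}$. In both cases $\Sigma$ is the locus $q=0$ in $\prod_j\Gamma_j$. This settles the case $d=0$, so we assume $d\geq1$.

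Let $y_i$ be the coordinate on $E_i$. Let $e_1,\dots,e_d$ be the elementary symmetric polynomials in $y_1,\dots,y_d$, and let $p=\sum_i\lambda_iy_i$. Consider the $d-1+c$ equations
\begin{equation}\label{eqs}
e_2=\cdots=e_d=0,\qquad\big(t_je_1-s_j(p+q)\big)^{l_j}=0\quad(1\leq j\leq c).
\end{equation}
The first group says that $\prod_i(T+y_i)=T^d+e_1T^{d-1}$, that is, that at most one $y_i$ is nonzero.

We claim that $q=0$ at every solution. Otherwise $c=2$ and $s_1t_2-s_2t_1\neq0$, so the second group gives $e_1=p+q=0$. Then all the $y_i$ vanish, so $p=0$ and $q=0$, a contradiction.

Given that $q=0$ and at most one $y_i$ is nonzero, the second group says that $y_i(t_j-\lambda_is_j)=0$ for all $i,j$. By (\ref{decomp}), the solution set of (\ref{eqs}) is exactly $Z$. In total we have used $\sum_j(l_j-1)+d-1+c=\dim V-c-1$ equations.
\end{proof}

We now conclude. If $c=0$, the bound follows from the theorem of Eisenbud and Evans \cite{EE} that a nonempty closed subset of $\PP^{k}$ is an intersection of $k$ hypersurfaces.

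If $c\geq1$, we begin with a coordinate subspace $V'\subseteq V$ in which $Z\cap V'$ is defined by $\dim V'-\delta$ equations. For $c\leq2$ we take $V_0$ together with one coordinate line from each $E_i$, and apply Lemma \ref{lines}. For $c\geq3$ we take $V'=V_0$, where $\Sigma$ is defined by $\dim V_0-3$ equations \cite{BV}.

We then adjoin the remaining coordinates one at a time. When we adjoin a coordinate of $E_i$, the set $Z'=Z\cap V'$ is replaced by $(Z'\times\{0\})\cup(L\times K)$, where $L=F_i\oplus(E_i\cap V')$. Here $\dim L\geq c+1=\delta$ if $c\leq2$, and $\dim L\geq c\geq\delta$ if $c\geq3$. By Lemma \ref{cone}, each new coordinate costs one equation, as required.

\subsection{The lower bound}
If $c\in\{1,2\}$, then $\Sigma$ is an irreducible component of $Z$ of dimension $\delta$, and the bound follows from Krull's height theorem.

In the other cases we use \'etale cohomology with coefficients in $\Lambda=\Z/\ell$, for a prime $\ell$ invertible in $K$, as in \cite{BS}. Suppose that $Z$ is defined by $k$ equations. Then $U=K^N\setminus Z$ is covered by $k$ affine open sets, so $H^i(U)=0$ for $i\geq N+k$ by Artin vanishing. By Poincar\'e duality, $H^j_c(U)=0$ for $j\leq N-k$. Moreover $H^\delta_c(Z)$ injects into $H^{\delta+1}_c(U)$, since $\delta<2N$. To prove $k\geq N-\delta$, it therefore suffices to show that $H^\delta_c(Z)\neq0$.

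Let $c=0$ and $d\geq2$. Then $Z\setminus\{0\}$ is the disjoint union of the $E_i\setminus\{0\}$, so $H^1_c(Z\setminus\{0\})\cong\Lambda^d$. It follows that $H^1_c(Z)\cong\Lambda^{d-1}\neq0$.

Finally, let $c\geq3$. The set $\Sigma\setminus\{0\}$ is the complement of the zero section in a vector bundle of rank $c$ over $\PP^1$. The total space has no compactly supported cohomology in degrees below $2c$, so
$$
H^3_c(\Sigma)\cong H^3_c(\Sigma\setminus\{0\})\cong H^2(\PP^1)\cong\Lambda.
$$
By (\ref{decomp}), $Z\setminus\Sigma$ is the disjoint union of the sets $F_i\times(E_i\setminus\{0\})$. These have no compactly supported cohomology in degrees at most $2c$. Hence $H^3_c(Z)\cong H^3_c(\Sigma)\neq0$, which completes the proof of Theorem \ref{linear}. \qed

\end{document}
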